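\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\ck}{\mathfrak{k}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\eps}{\epsilon}
\newcommand{\extd}{{\rm d}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title{Baby quantum gravity: where is the classical phase?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two Euclidean quantum gravity models from quantum Riemannian geometry behave classically. The fuzzy sphere model is extended to every compact simple Lie algebra, of dimension $d$, and its partition function is found asymptotically, uniformly in both metric cutoffs $\eps<L$. There is a single first order transition, at $dL^{d-1}\sim\lfloor d^2/4\rfloor\ln(1/\eps)$. For the $n$-gon with coupling $G$, we prove that the relative uncertainty of the metric is comparable to $\max(1/n,\min(1,G^{1/5}))$ for all $n$ and $G$, and we identify the scaling limit at the crossover. In particular, large polygons do not become classical at any fixed $G$.
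\end{abstract}

\maketitle

\section{Introduction}

One attraction of a noncommutative or discrete spacetime is that the functional integral over metrics can become an ordinary integral. Quantum Riemannian geometry (QRG) \cite{BegMa} supplies the connections and curvatures needed for this, and has led to `baby' models on the fuzzy sphere \cite{LirMa} and on polygons \cite{ArgMa}. These are small enough that one can hope to settle whether a classical geometry emerges from them.

Majid \cite{Ma:are} studied both models, largely numerically. On the fuzzy sphere, with metric eigenvalues confined to $(\eps,L)$, he reported expansions at large $L$ and a jump near $L=6$ to a deep quantum gravity phase, which he solved at $G=\infty$. On the $n$-gon, with edge values $a$, he found $\Delta a/\<a\>\to1/\sqrt{n(n+2)}$ as $G\to0$ at fixed $n$. This suggested classical behaviour at large $n$ and an estimate for dark energy. Later work treats a Lorentzian square \cite{BliMa}, the Lorentzian fuzzy sphere \cite{LiuMa} and various trees \cite{Ma:alg,Ma:tree}. To our knowledge, it leaves three questions open.
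\begin{enumerate}
\item[Q1] Is the jump on the fuzzy sphere a true phase transition, and where is it?
\item[Q2] What happens with $SU_3$ or another symmetry group, as asked in \cite{Ma:are} for Kaluza-Klein applications?
\item[Q3] Does the $n$-gon become classical as $n\to\infty$ at a given coupling?
\end{enumerate}

Theorem~\ref{thmfuz} answers Q1 and Q2 together. The transition is first order, and it occurs at $L^2\sim\frac23\ln(1/\eps)$ for $SU_2$ and $L^7\sim2\ln(1/\eps)$ for $SU_3$. Theorem~\ref{thmpol} answers Q3 in the negative. The $1/n$ law holds for $n\ll G^{-1/5}$, after which the uncertainty stops decreasing.

Section~\ref{secqrg} sets up the models, Sections~\ref{secfuz} and~\ref{secpol} prove the two theorems, and Section~\ref{secrem} draws some consequences. We write $c,C$ for positive constants that may change from line to line.

\section{QRG of the models}\label{secqrg}

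We use the conventions of \cite{BegMa,Ma:are}, in which the Ricci scalar $R$ of a classical geometry is $-\frac12$ times the usual one.

(i) Let $\ck$ be a compact simple Lie algebra of dimension $d$, so $d=3$ or $d\ge8$. In any basis $e_i$ orthonormal for $-\frac12$ times the Killing form, the structure constants $c_{ijk}$ are totally antisymmetric and
\begin{equation}\label{sumrule}
\sum_{j<k}c_{ijk}^2=1\quad\text{for each }i,\qquad \sum_{i<j<k}c_{ijk}^2=\frac d3 .
\end{equation}
Let $A$ be the matrix algebra of a nontrivial irreducible representation, i.e.\ a fuzzy coadjoint orbit. We use the derivation-based calculus, cf.\ \cite{DKM}, with central anticommuting 1-forms $s^i$ and
\[\extd f=[e_i,f]s^i,\qquad \extd s^k=-\tfrac12c_{ijk}s^i\wedge s^j.\]
A quantum metric is central and $A$ has trivial centre. A Euclidean one is therefore $g_{ij}s^i\otimes s^j$ for a constant positive symmetric matrix $g$.

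For connections with constant coefficients and the flip as braiding, the equations for torsion, metric compatibility and curvature are those of a left-invariant metric on the group. The Koszul formula thus gives a quantum Levi-Civita connection, which is the one we use. Choose the $e_i$ to diagonalise $g$, with eigenvalues $\lambda_i$. The classical formula \cite[Ch.~7]{Bes} reads
\[-2R=\sum_i\frac1{\lambda_i}-\frac14\sum_{i,j,k}c_{ijk}^2\frac{\lambda_k}{\lambda_i\lambda_j}.\]
As in \cite{LirMa,Ma:are}, we take $\int1=\det g$. By (\ref{sumrule}), the exponent is then
\begin{equation}\label{action}
S:=-2R\det g=\frac12\sum_{i<j<k}c_{ijk}^2\,q(\lambda_i,\lambda_j,\lambda_k)\prod_{l\ne i,j,k}\lambda_l ,
\end{equation}
where $q(x,y,w)=x(2y+2w-x)-(y-w)^2$ is symmetric in its arguments. The coupling constant can be scaled away since $S$ is homogeneous. With the $GL_d$-invariant measure on metrics,
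\begin{equation}\label{Zfuz}
Z=\int_{O(d)}\extd U\int_{(\eps,L)^d}\extd\lambda\ \prod_{i<j}|\lambda_i-\lambda_j|\prod_i\lambda_i^{-\frac{d+1}2}\ e^{S},
\end{equation}
where $g=U\,{\rm diag}(\lambda)U^T$ and $\extd U$ is Haar probability measure. For $\ck=su_2$ this is exactly the fuzzy sphere integral of \cite{Ma:are}.

(ii) On the $n$-gon, $n\ge3$, a metric is a list of edge values $a_i>0$ indexed mod $n$. The natural connection of \cite{ArgMa} has
\[R(i)=-\frac12\Big(\frac{a_{i-1}}{a_i^2}+\frac{a_i}{a_{i-1}^2}-\frac1{a_{i+1}}-\frac1{a_{i-2}}\Big).\]
Put $\rho_i=a_i/a_{i-1}$. Then $\sum a_iR(i)=-\frac14\sum(\rho_i-\rho_{i-1})^2$, so the model is
\begin{equation}\label{Zpol}
Z=\int_{(0,L)^n}\prod_i\extd a_i\ e^{-\frac1{4G}\sum_i(\rho_i-\rho_{i-1})^2}.
\end{equation}
(The integrand displayed for $n=3$ in \cite{Ma:are} has its squared ratios inverted. We follow the general formulae given there.)

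\section{Quantum gravity on fuzzy coadjoint orbits}\label{secfuz}

\subsection{The two phases}
Set
\[z=\frac L\eps,\quad \beta=L^{d-1},\quad b=\frac{d-1}2\beta,\quad N=\frac{d(d+1)}2,\quad k=\Big\lfloor\frac d2\Big\rfloor,\quad \nu=\frac{k(d-k)}2,\]
and take $\mu=\min_i\lambda_i/L$ as order parameter. We need two Selberg-type constants \cite[Ch.~17]{Meh},
\[C_d=\int_{\R_+^d}\prod_{i<j}|y_i-y_j|\,e^{-\sum y_i}\extd y=\prod_{j=1}^d\frac{\Gamma(\frac{j+1}2)\Gamma(1+\frac j2)}{\Gamma(\frac32)},\]
\[J_d=\int_{1>x_1>\dots>x_k>0}\prod_{i<j}(x_i-x_j)\prod_ix_i^{\frac{d-1}2-k}\extd x .\]
The weights of the two phases will be
\[Z_+=C_d\,b^{-N}e^{d\beta/2},\qquad
Z_-=\begin{cases}\dfrac{6\ln z}{\eps}\displaystyle\int_0^Le^{-u^2/2}\extd u& d=3,\\[8pt] d!\,J_d^2\,z^\nu(\ln z)^{d-2k}&d\ge8.\end{cases}\]

\begin{theorem}\label{thmfuz}
Let $z\to\infty$ in any manner with $L\ge1$. Then for every fixed $0<\eta<1$,
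\[Z\sim Z_++Z_-,\qquad \Prob(\mu>\eta)=\frac{Z_+}{Z_++Z_-}+o(1).\]
\end{theorem}

Since $\eta$ is arbitrary, the metric is either nearly round at the upper cutoff or nearly degenerate. There is no intermediate phase. The reason is the following inequality.

\begin{lemma}\label{lemS}
For $0<g\le L$,
\[S\le\tfrac12\beta\mu(d+1-\mu)\le\tfrac d2\beta-b(1-\mu).\]
Moreover, for $g=L(1-X)$ with $X$ small, $S=\frac d2\beta-b\,\Tr X+O(\beta\|X\|^2)$.
\end{lemma}
\begin{proof}
By homogeneity take $L=1$. On the unit cube, $q(x,y,w)\le x(4-x)\le3$. Fix an index with $\lambda_i=\mu$. By (\ref{sumrule}), the triples in (\ref{action}) containing $i$ have total weight 1, and for each of them $q\prod\lambda_l\le\mu(4-\mu)$. The other triples have total weight $\frac d3-1$, and for each of them $q\prod\lambda_l\le3\mu$. Adding gives the first inequality. The second follows from $d-\mu(d+1-\mu)=(1-\mu)(d-\mu)$.

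At $g=1$, the same split gives $\partial S/\partial\lambda_i=\frac12(2+3(\frac d3-1))=\frac{d-1}2$ for every $i$ and $U$. This gives the expansion.
\end{proof}

Let $Z_0(z)$ be (\ref{Zfuz}) without the factor $e^S$. It depends only on $z$. From now on, order the eigenvalues as $\lambda_1>\dots>\lambda_d$ when convenient.

\begin{lemma}\label{lemvol}
As $z\to\infty$, we have $Z_0(z)\sim d!\,J_d^2z^\nu(\ln z)^{d-2k}$. In the $Z_0$ theory, the $k$ smallest eigenvalues divided by $\eps$ are bounded in probability.
\end{lemma}
\begin{proof}
With $u_i=\ln(\lambda_i/L)$ and $r_i=\frac{d+1}2-i$, the measure on the ordered sector is
\[e^{\sum r_iu_i}\prod_{i<j}(1-e^{u_j-u_i})\,\extd u.\]
For $i\le k$, put $p_i=-u_i$ and $p_i'=u_{d+1-i}+\ln z$. The exponential becomes $z^\nu e^{-\sum_{i\le k}r_i(p_i+p_i')}$, where all these $r_i$ are positive. If $d$ is odd, write the middle variable as $-\theta\ln z$ with $0<\theta<1$, which produces a factor $\ln z$.

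The factors $1-e^{u_j-u_i}$ lie in $[0,1]$, and those linking different groups of variables tend to 1. Dominated convergence now gives both claims. Each of the two blocks integrates to $J_d$, on setting $x_i=e^{-p_i}$ or $e^{-p_i'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmfuz}]
We show that the regions $\mu>\eta$ and $\mu\le\eta$ contribute $Z_+$ and $Z_-$ respectively, up to $o(Z_++Z_-)$. We may pass to subsequences freely.

\emph{The region $\mu>\eta$.} If $\beta$ is bounded, then this contribution and $Z_+$ are bounded while $Z_-\to\infty$. If $\beta\to\infty$, put $g=L(1-Y/b)$ with $Y>0$. The measure becomes
\[b^{-N}\det(1-Y/b)^{-\frac{d+1}2}\extd Y,\]
and the determinant factor is at most $\eta^{-N}$. By Lemma~\ref{lemS}, $S-\frac d2\beta$ tends to $-\Tr Y$ and is at most $-\|Y\|$. Dominated convergence gives $(1+o(1))Z_+$.

\emph{The region $\mu\le\eta$.} Here $S\le(\frac d2-\gamma)\beta$, where $\gamma=\frac{d-1}2(1-\eta)$. Suppose first that $(2\nu+2)\ln z\le\gamma\beta$. By Lemma~\ref{lemvol}, the contribution is eventually at most
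\[z^{\nu+1}e^{(d/2-\gamma)\beta}\le e^{(d-\gamma)\beta/2}=o(Z_+).\]
Also $Z_-\le z^{\nu+1}=o(Z_+)$, so this case is done.

We may therefore assume $\beta=O(\ln z)$, and then $Z_-\ge z^{1/2}$ eventually. Put $\mu_0=(\ln z)^{-2}$ and $\alpha=1-\gamma/d$. The range $\mu_0\le\mu\le\eta$ contributes at most
\[Z_0(1/\mu_0)\,e^{(d/2-\gamma)\beta}\le C(\ln z)^{2\nu+2}Z_+^\alpha=o(Z_+^\alpha Z_-^{1-\alpha})=o(Z_++Z_-).\]
It remains to treat $\mu<\mu_0$, where Lemma~\ref{lemS} gives $S\le C\beta\mu_0\to0$. The contribution is thus at most $(1+o(1))Z_0$.

If $d\ge8$ then $k\ge4$, so each product in (\ref{action}) contains one of the $k$ smallest eigenvalues. Hence $|S|\le C\beta\lambda_{d-k+1}/L$. In the $Z_0$ theory, Lemma~\ref{lemvol} and $\beta/z\to0$ show that $S\to0$ in probability and that $\Prob(\mu<\mu_0)\to1$. The contribution is therefore asymptotic to $Z_0\sim Z_-$.

If $d=3$, put $u=\lambda_1-\lambda_2$. On $\mu<\mu_0$ we have $S=-u^2/2+o(1)$ uniformly. The density multiplying $e^S$ in the ordered sector is at most $1/(\lambda_2\lambda_3^2)$. Integrating over $\lambda_3>\eps$, $\eps<\lambda_2<L$ and $0<u<L$, and counting six sectors, gives the upper bound $(1+o(1))Z_-$. For the lower bound, fix a large $M$ and restrict to
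\[\eps<\lambda_3<M\eps,\qquad M^2\eps<\lambda_2<M^{-2},\qquad M^{-1}<u<L-M^{-2}.\]
There the density is at least $(1-1/M)^3/(\lambda_2\lambda_3^2)$. Since $\ln(1/\eps)\sim\ln z$, we obtain $(1-O(1/M)-o(1))Z_-$. Now let $M\to\infty$.
\end{proof}

\subsection{Location and order of the transition}
Substituting the formulae for $Z_\pm$ into Theorem~\ref{thmfuz} gives the following.

\begin{corollary}
Let $\ell=\ln(1/\eps)\to\infty$. If $L^{d-1}=t\ell$ with $t>0$ fixed, then
\[\ell^{-1}\ln Z\to\max(dt/2,\nu).\]
This has a corner at $t_c=\lfloor d^2/4\rfloor/d$. In probability, $\mu\to0$ for $t<t_c$ and $\mu\to1$ for $t>t_c$. If $L_c$ is the large root of $Z_+=Z_-$ and $L^{d-1}=L_c^{d-1}+s$ with $s$ fixed, then
\[\Prob(\mu>\eta)\to\frac1{1+e^{-ds/2}}.\]
\end{corollary}

For the fuzzy sphere $C_3=\frac32$, so
\begin{equation}\label{su2}
Z\sim\frac{3e^{3L^2/2}}{2L^{12}}+\frac6\eps\ln\Big(\frac L\eps\Big)\int_0^Le^{-u^2/2}\extd u,\qquad \tfrac32L_c^2=\ell+7\ln\ell+O(1).
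\end{equation}
The second term of $Z$ identifies the coefficient $c(\eps,L)$ left undetermined in \cite{Ma:are}. The critical point does not settle near 6 as $\eps\to0$, but drifts slowly to infinity. The two terms are equal at $L\approx7.1$ when $\eps=10^{-20}$.

\subsection{Quantum corrections in the round phase}

\begin{corollary}
Let $L,z\to\infty$ with $\ln z=o(L^{d-1})$, for example with $\eps$ fixed. For the unordered eigenvalues in (\ref{Zfuz}),
\[L-\<\lambda_i\>\sim\Delta\lambda_i\sim\frac{d+1}{d-1}L^{2-d},\qquad \<R\>=-\frac d{4L}-\frac{d(d+1)+o(1)}{4(d-1)L^d}.\]
\end{corollary}
\begin{proof}
The region $\mu\le\frac12$ has probability $O(e^{-c\beta})$ by the proof above. It remains negligible after inserting powers of $\lambda_i$ or of $R$, as $|R|\le Cz^3/L$. On $\mu>\frac12$, the matrix $Y$ converges with all moments to the law proportional to $e^{-\Tr Y}\extd Y$. This is the Wishart law with $d+1$ degrees of freedom and covariance $\frac12$, for which $\E\Tr Y=N$ and $\E\Tr Y^2=d(d+1)^2/2$. An unordered eigenvalue of $Y$ thus has mean and standard deviation both equal to $(d+1)/2$. Finally, Lemma~\ref{lemS} gives
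\[R=-\frac1{4L}\Big(d+\frac{\Tr Y}b+O\Big(\frac{\|Y\|^2}{b^2}\Big)\Big).\qedhere\]
\end{proof}

For $d=3$, this confirms the curvature expansion in \cite{Ma:are}, but gives $L-\<\lambda_i\>\sim\Delta\lambda_i\sim2/L$. The different constants reported there are explained by ordering. If the eigenvalues of $Y$ are $w,\ w+u,\ w+u+v$, then their measure is $uv(u+v)e^{-3w-2u-v}$ on $\R_+^3$. This has mass $\frac14$, and $w+u+v$ has mean $\frac{25}6$ and variance $\frac{41}{12}$. These are the three constants in \cite{Ma:are}, which therefore describe one ordered sector and the \emph{smallest} eigenvalue of $g$.

\section{Quantum gravity on the $n$-gon}\label{secpol}

\subsection{The crossover at $n\sim G^{-1/5}$}
In the variable $h=\ln(L/a)$, the cutoff is a wall at $h=0$ and the measure penalises the area $\sum h_i$. The action is a nonlinear version of the bending energy of a stiff polymer, as studied in \cite{Bur,CarDeu}. A bump of width $w$ and height $h$ costs about $h^2/(Gw^3)+hw$. Both terms are of order one when $h=1/w=G^{1/5}$, which suggests the scale to look at.

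To state the result, let $\Sigma=(0,\infty)\times\R$, with points $\zeta=(x,v)$. Let $V$ be a Brownian motion of variance $2t$, and let $\dot X=V$. Define operators on $L^2(\Sigma)$ by
\[\CK_t\phi(\zeta)=\E_\zeta\Big[e^{-\int_0^tX}\,1_{\{X>0\text{ on }[0,t]\}}\,\phi(X_t,V_t)\Big].\]
Lemma~\ref{lemHS} below shows that they are Hilbert-Schmidt with strictly positive kernels. For $0<\tau<\infty$, we can therefore define a probability measure on $\Sigma$ by
\[\pi_\tau(F)=\Tr(F\CK_\tau)/\Tr\CK_\tau.\]

Jentzsch's theorem \cite[Ch.~V, \S\S5--6]{Sch} applies to compact operators with strictly positive kernel. It says that the spectral radius is an algebraically simple eigenvalue, larger in modulus than all others, with positive right and left eigenfunctions. Let $\psi,\tilde\psi$ be these for $\CK_1$, and let $\pi_\infty=\psi\tilde\psi\,\extd\zeta$, normalised to mass 1. Every $\pi_\tau$ has a density and, by the same lemma, finite moments.

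\begin{theorem}\label{thmpol}
In the model (\ref{Zpol}) the following hold.

{\rm(a)} There are absolute constants $c,C>0$ such that, for all $n\ge3$ and $G,L>0$,
\[c\,\chi\le\frac{\Delta a_i}{\<a_i\>}\le C\chi,\qquad \chi:=\max\Big(\frac1n,\ \min(1,G^{1/5})\Big).\]

{\rm(b)} If $nG^{1/5}\to0$, with $n$ bounded or not, then
\[\frac{\Delta a_i}{\<a_i\>}\sim\frac1{\sqrt{n(n+2)}},\qquad\<R(i)\>\sim-\frac{(n+1)G}{6L}.\]

{\rm(c)} If $G\to0$ and $nG^{1/5}\to\tau\in(0,\infty]$, then
\[1-\frac{\<a_i\>}L\sim\pi_\tau(x)\,G^{1/5},\qquad\frac{\Delta a_i}{\<a_i\>}\sim\sqrt{{\rm Var}_{\pi_\tau}(x)}\ G^{1/5},\qquad\<R(i)\>\sim-\pi_\tau(v^2)\frac{G^{4/5}}L.\]
\end{theorem}

For the triangle, (b) gives the exact limiting curvature coefficient $-\frac23$. The numerical value at $G=0.01$ in \cite{Ma:are} was $-0.699$.

\subsection{Short polygons}
Write $h_i=h_{\min}+\tilde h_i$ and $H=\sum\tilde h_i$. The action depends only on the ratios $\rho_i$, so $nh_{\min}$ is a standard exponential variable independent of them.

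The flat measure on $\{\sum\ln\rho_i=0\}$ is the Dirac delta of $\sum\ln\rho_i$ times $\prod\extd\rho_i$, because $\prod\rho_i=1$. Given the differences $\rho_i-\rho_{i-1}$, exactly one additive constant makes all $\rho_i$ positive with product 1. Integrating over that constant produces the factor $1/\sum\rho_i^{-1}$. Hence, for a function $O$ of the ratios,
\begin{equation}\label{loop}
\<O\>=\frac{\E_0[wO]}{\E_0[w]},\qquad w=\frac{n\,e^{-H}}{\sum_i\rho_i^{-1}}\le e^{-H}\min(1,n\rho_0).
\end{equation}
Under $\E_0$, the differences are independent $N(0,2G)$ variables conditioned to sum to zero. The bound by 1 is the arithmetic-geometric mean inequality.

Since $\<e^{h_{\min}}\>=n/(n-1)$ and $\tilde h_0\le H$, we see that $\<1/a_0\>$ is finite. Cyclic symmetry then gives
\begin{equation}\label{curv}
\<R(i)\>=-\Big\<\frac{(1+\rho_0^{-1})(\rho_0-1)^2}{2a_0}\Big\>.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmpol}(b)]
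Let $D=\max\rho_i-\min\rho_i$. It is the range of a Gaussian bridge, so $\E_0D^p\le C_p(nG)^{p/2}$. Also $|\rho_i-1|\le D$. On $\{D\le\frac12\}$ we have $\tilde h_i\le2nD$ and $H\le2n^2D$. As $n^5G\to0$, it follows that $w\to1$ in probability, and so $\E_0w\to1$.

On $\{D>\frac12\}$ we use $w\tilde h_0^2\le H^2e^{-H}\le1$. Thus
\[\E_0[w\,n^2\tilde h_0^2]\le C(n^5G+n^3G)\to0.\]
So $a_0/L$ differs from $e^{-h_{\min}}$ by $o(1/n)$ in $L^2$. The latter has mean $n/(n+1)$ and relative uncertainty $1/\sqrt{n(n+2)}$, which proves the first claim.

By (\ref{loop}) and (\ref{curv}),
\[\<R(i)\>\sim-\frac n{(n-1)L}\,\E_0\big[Q\,(\rho_0-1)^2\big],\qquad Q=\tfrac12we^{\tilde h_0}(1+\rho_0^{-1})\le n.\]
The event $D>\frac12$ contributes at most $4n\E_0D^4=o(nG)$ to the expectation. On its complement, $Q\le\frac32$ and $Q\to1$ in probability. There the mean $\bar\rho$ of the $\rho_i$ is $1+O(D^2)$, because $\sum\ln\rho_i=0$. Since $D^2/(nG)$ is bounded in every $L^p$, the expectation is asymptotic to
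\[\E_0(\rho_0-\bar\rho)^2=\frac{2G}n\sum_{j=1}^{n-1}\frac1{4\sin^2(\pi j/n)}=\frac{G(n^2-1)}{6n}.\qedhere\]
\end{proof}

\subsection{The transfer operator}
For long polygons we follow the general strategy used for area-tilted walks in \cite{ISV}, namely convergence of a transfer operator and of its leading eigenfunction. Here the operator is not self-adjoint, the noise drives only one of two variables, and the action is nonlinear in $h$. We therefore prove the convergence directly.

Put $\delta=G^{1/5}\le1$, $a_i=Le^{-\delta x_i}$ and $\rho_i=1-\delta^2v_i$. Then
\begin{equation}\label{walk}
x_i=x_{i-1}+\delta f(v_i),\qquad f(v)=-\delta^{-2}\ln(1-\delta^2v)\ge v,
\end{equation}
and the weight in (\ref{Zpol}) is proportional to
\[\exp\Big(-\frac1{4\delta}\sum(v_i-v_{i-1})^2-\delta\sum x_i\Big)\extd x,\qquad x_i>0.\]
Let $v_i$ be a random walk with $N(0,2\delta)$ steps, and let $\zeta_i=(x_i,v_i)$ follow (\ref{walk}) from $\zeta_0=\zeta$. Define $T$ and its powers by
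\[T^m\phi(\zeta)=\E_\zeta[W\phi(\zeta_m)],\qquad \CA=\delta\big(\tfrac12x_0+x_1+\dots+x_{m-1}+\tfrac12x_m\big),\]
where $W=e^{-\CA}$ if $v_i<\delta^{-2}$ and $x_i>0$ for all $1\le i\le m$, and $W=0$ otherwise. Changing variables from $v_i$ to $x_i$ gives the Jacobian $\prod(\rho_i/\delta)$, which equals $\delta^{-n}$ around the polygon. Hence, exactly,
\begin{equation}\label{trace}
Z=L^n(4\pi G)^{n/2}\,\Tr\,T^n,\qquad\<F(\zeta_0)\>=\frac{\Tr(FT^n)}{\Tr\,T^n}.
\end{equation}

\begin{lemma}\label{lemHS}
Let $\delta\to0$ and $t=m\delta\to t_0\in(0,\infty)$. Suppose $F_\delta\to F$ pointwise on $\Sigma$, with $|F_\delta|\le C(1+|\zeta|)^pe^{2\delta x}$ for some $p$. Then $F_\delta T^m\to F\CK_{t_0}$ in Hilbert-Schmidt norm. The kernel of $\CK_{t_0}$ is strictly positive.
\end{lemma}
\begin{proof}
Write $K(\zeta,\zeta')$ for the kernel of $T^m$. Put $M=\max_{0\le i\le m}|v_i|$, so that $\rho_i\le1+M$.

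\emph{Step 1: pointwise control.} A standard Brownian bridge on $[0,1]$ can be written as $\hat B(s)+\theta s(1-s)$, where $\int\hat B=0$ and $\theta\sim N(0,3)$ is independent of $\hat B$. Given $v_0=v$ and $v_m=v'<\delta^{-2}$, we may thus take
\[v_i=(1-s_i)v+s_iv'+\sqrt{2t}\big(\hat B(s_i)+\theta s_i(1-s_i)\big),\qquad s_i=i/m.\]
For fixed $\hat B$, the endpoint $x_m$ increases from $-\infty$ to $\infty$ over the interval of $\theta$ on which it is defined, with
\[\partial_\theta x_m=\sqrt{2t}\,\delta\sum_i\frac{s_i(1-s_i)}{\rho_i}\ge\frac c{1+M}.\]
Let $\theta^*$ solve $x_m=x'$, and let $\gamma_s$ be the $N(0,s)$ density. Then
\begin{equation}\label{kernel}
K(\zeta,\zeta')=\gamma_{2t}(v'-v)\ \E_{\hat B}\Big[\frac{\gamma_3(\theta)\,W}{\partial_\theta x_m}\Big|_{\theta=\theta^*}\Big],
\end{equation}
while $K=0$ for $v'\ge\delta^{-2}$. Since $|\theta|\gamma_3(\theta)$ is bounded, the integrand is at most $C(1+|v|+|v'|+\|\hat B\|_\infty)$. Consequently
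\begin{equation}\label{sup}
K(\zeta,\zeta')\le C(1+|v|+|v'|).
\end{equation}

As $\delta\to0$, we have $f(v)\to v$ and $f'(v)\to1$ locally uniformly. So $\theta^*$ and $\partial_\theta x_m$ converge, and the path $x_i$ converges uniformly to the corresponding integrated path $X$. The factor $W$ also converges, unless $\min X=0$. For fixed $v,v'$ and $x'-x$, the law of $\min X-x$ has at most countably many atoms. The exception therefore has probability zero for almost all $(\zeta,\zeta')$.

By dominated convergence, $K$ tends almost everywhere to the continuum version of (\ref{kernel}), which is the kernel of $\CK_{t_0}$. This kernel is strictly positive. Indeed, a smooth positive path exists with the prescribed end values and slopes, and $\hat B$ has full support among continuous bridges of integral zero.

\emph{Step 2: tails.} We claim that for each $p$ and all sufficiently small $\delta$,
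\begin{equation}\label{mom}
\iint K(\zeta,\zeta')\,e^{4\delta x}(1+|\zeta|+|\zeta'|)^p\,\extd\zeta\,\extd\zeta'\le C_p.
\end{equation}
Let $D=\max_i|v_i-v|$. Its law does not depend on $\zeta$, its moments are bounded, and $M\le|v|+D$. We make three estimates on the event $W\ne0$.

First, $f(v_i)\ge v_i$ gives $x_i\ge x-tM$, so $x\le C(\CA+M)$. If $M\le\delta^{-2}/2$ then $f(v_i)\le2M$, so $x_m\le x+2tM$. Otherwise $x_m\le2\CA/\delta\le2\CA\sqrt{2M}$. In either case,
\[x+x_m\le C(1+\CA)(1+M).\]

Second, $\delta x_j\ge\delta x-j\ln(1+M)$. Summing over $1\le j\le16<m$ gives
\[e^{4\delta x}\le(1+M)^{34}e^{\CA/4}.\]

Third, suppose $|v|>2D$. Then all $v_i$ have the same sign and $|v_i|\ge|v|/2$. The $x_i$ are thus positive and monotone, with steps of size at least $\delta\varphi$, where $\varphi=\delta^{-2}\ln(1+\delta^2|v|/2)$. It follows that $\CA\ge\varphi t^2/2$. For any $r>0$, once $t^2/(4\delta^2)\ge r$,
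\[e^{-\CA/2}\le\Big(1+\frac{\delta^2|v|}2\Big)^{-t^2/(4\delta^2)}\le\Big(1+\frac{t^2|v|}{8r}\Big)^{-r}.\]
Including the trivial case $|v|\le2D$, we obtain
\[e^{-\CA/2}\le C_r(1+D)^r(1+|v|)^{-r}.\]

The remaining factor $e^{-\CA/4}$ in $W$ absorbs any power of $\CA$. Taking $r=p+38$, the three estimates give
\[We^{4\delta x}(1+|\zeta|+|\zeta_m|)^p\le\frac{C(1+D)^{2p+74}}{(1+x)^2(1+|v|)^2}.\]
Taking the expectation and integrating over $\zeta$ proves (\ref{mom}).

\emph{Step 3.} By (\ref{sup}) and (\ref{mom}), the integral of $F_\delta^2K^2$ over $|\zeta|+|\zeta'|>\Lambda$ is at most $C/\Lambda$, uniformly in small $\delta$. Fatou's lemma gives the same bound for the limit. On the complementary bounded set, Step 1 and bounded convergence apply.
\end{proof}

\subsection{Long polygons}

\begin{proof}[Proof of Theorem~\ref{thmpol}(c)]
We first show that $\<F_\delta\>\to\pi_\tau(F)$ for $F_\delta$ as in Lemma~\ref{lemHS}. For $\tau<\infty$, factor $T^n$ in (\ref{trace}) into two nearly equal powers and apply the lemma to each.

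For $\tau=\infty$, take $m=\lfloor1/\delta\rfloor$ and write $n=m+jm+m'$ with $m\le m'<2m$, so that $j\to\infty$. Along subsequences, $m'\delta\to t'\in[1,2]$. The lemma gives $T^m\to\CK_1$ in norm. Stability of an isolated simple eigenvalue \cite[Ch.~IV, \S3]{Kat} provides eigenvalues $r_\delta$ of $T^m$ converging to the spectral radius of $\CK_1$. Their spectral projections $\Pi_\delta$ converge to the rank one projection $\Pi$ with kernel $\psi(\zeta)\tilde\psi(\zeta')$.

Integrate the resolvent around a fixed circle enclosing the rest of the spectrum. This gives $\|r_\delta^{-j}T^{mj}-\Pi_\delta\|\le C\vartheta^j$ with $\vartheta<1$, uniformly in small $\delta$. Therefore
\[r_\delta^{-j}\,\Tr\big((F_\delta T^m)\,T^{mj}\,T^{m'}\big)\to\Tr(F\CK_1\Pi\CK_{t'}).\]
Since $\CK_{t'}$ is positive and commutes with $\CK_1$, the limit is $\pi_\infty(F)$ times a positive constant independent of $F$. Dividing by the case $F_\delta=1$ proves the assertion.

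Now take $F_\delta=(1-e^{-\delta x})/\delta\to x$ and its square. This gives the first two formulae in (c), and the variance is nonzero because $\pi_\tau$ has a density. For the third, (\ref{curv}) says that $\<R(i)\>=-\delta^4\<F_\delta\>/L$ with
\[F_\delta=\tfrac12v^2(1+\rho^{-1})e^{\delta x}\,1_{\{\rho\ge e^{-\delta x}\}},\qquad\rho=1-\delta^2v.\]
The indicator can be inserted because $a_{-1}<L$. This function is at most $v^2e^{2\delta x}$ and tends to $v^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmpol}(a)]
Every sequence with $G\to0$ has a subsequence covered by (b) or (c). Along it, $\Delta a_i/(\chi\<a_i\>)$ stays bounded away from $0$ and $\infty$. Hence (a) holds for all $n$ and all $G\le G_0$, for some $G_0>0$. It remains to bound $u=\Delta a_0/\<a_0\>$ above and below by constants when $G\ge G_0$.

Restricting (\ref{Zpol}) to $(L/2,L)^n$ gives $Z\ge L^n2^{-n}e^{-n/G_0}$. By Jensen's inequality,
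\[e^{n\<h_0\>/2}\le\Big\<\prod_i(L/a_i)^{1/2}\Big\>\le\frac{2^nL^n}Z\le4^ne^{n/G_0}.\]
So $\<h_0\>\le C$ and $\<a_0\>\ge Le^{-C}$, which bounds $u$ above.

For the lower bound, let $E$ be the event that $|a_j/\<a_0\>-1|\le\frac14$ for all $|j|\le2$. By Chebyshev's inequality, $\Prob(E)\ge1-80u^2$. The map $a_0\mapsto a_0/2$ respects the cutoff and has Jacobian $\frac12$. It changes only three terms in the exponent, and on $E$ it changes them by at most $C/G_0$. Thus
\[\tfrac{64}9u^2\ge\Prob\big(a_0\le\tfrac58\<a_0\>\big)\ge c\,(1-80u^2),\]
which bounds $u$ below.
\end{proof}

\section{Concluding remarks}\label{secrem}

For Q1 and Q2, we found that every compact simple $\ck$ has a phase in which the metric is round, with relative fluctuations of order $L^{1-d}$. It is separated by one first order transition from a phase of degenerate metrics. Which phase occurs depends on both cutoffs, so a value of $L$ obtained from Kaluza-Klein matching does not decide it alone. At any fixed $L\ge1$, removing the lower cutoff always gives the degenerate phase.

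For Q3, the limits $G\to0$ and $n\to\infty$ give different rates according to their order, and at fixed $G$ the uncertainty stays bounded away from zero. The dark energy estimate in \cite{Ma:are} used a relative variance of $1/n^2$ with $n=5.5\times10^{61}$. By Theorem~\ref{thmpol}(a), the polygon model has a variance of that order only if $G$ is at most of order $n^{-5}\approx2\times10^{-309}$. That particular argument thus needs an explanation of a very small coupling. The single plaquette mechanism of \cite{BliMa} is not affected.

Our results concern Euclidean signature and the stated measures and connections. The constants in Theorem~\ref{thmpol}(c) are characterised by $\CK_t$, but we have not evaluated them in closed form. The Lorentzian models would need different methods, since positivity of the weights was used throughout.

\end{document}
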